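\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{repeatmain}{Theorem \ref{thm:main}}
\newtheorem*{repeatmono}{Theorem \ref{thm:mono}}

\begin{document}
\title{Entropy and Indecomposability: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darji and Kato proved that if $G$ is a finite graph and $f$ is a surjective map of a $G$-like continuum $X$ with positive topological entropy, then $\varprojlim(X,f)$ contains an indecomposable continuum. We give a short proof which starts from the open cover definition of entropy and uses no local entropy theory or ergodic theory. It rests on the observation that $n$ subcontinua cut a $G$-like continuum into only $O(n)$ pieces, combined with Zorn's lemma and the Baire category theorem in the hyperspace of subcontinua. The same argument proves Kato's extension of the theorem to monotone maps.
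\end{abstract}

\maketitle

\section{Introduction}
A one-dimensional continuum often cannot carry chaotic dynamics unless its topology is complicated. The first results of this kind concern inverse limits. It follows from the work of Barge and Martin \cite{bm} that the inverse limit of an interval map with positive entropy contains an indecomposable continuum, and Barge and Diamond \cite{bd} obtained this conclusion for maps of finite graphs. In 2011, Mouron \cite{mouron} showed that an arc-like continuum with a positive entropy homeomorphism contains an indecomposable continuum. Darji and Kato \cite{dk} brought these results together in the following theorem, which is the subject of this paper.

\begin{repeatmain}
Let $G$ be a finite graph, $X$ a $G$-like continuum and $f:X\to X$ a continuous surjection with positive topological entropy. Then $\varprojlim(X,f)$ contains an indecomposable continuum. If $f$ is a homeomorphism, then $X$ contains an indecomposable continuum.
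\end{repeatmain}

The proof in \cite{dk} starts from the theory of independence sets and IE-tuples of Kerr and Li \cite{kerrli}. From an independence set of positive density it extracts chains which zigzag between two open sets, and it then nests such chains to build the continuum. Kato \cite{kato1} gave a second proof, as part of a finer structure theorem. That proof also relies on \cite{kerrli} and on an inductive construction of chains. Recently, again using independence sets, Lipham \cite{lipham} proved that every continuum with a positive entropy homeomorphism is non-Suslinian. This does not imply the theorem above, as a non-Suslinian arc-like continuum can be hereditarily decomposable.

The proof given here needs no independence sets, chain covers or criteria for indecomposability. Its only tools are the compactness of the hyperspace, Zorn's lemma, Baire's theorem and Fekete's lemma on subadditive sequences. It treats all graphs at once, and it applies without change to monotone maps. Thus we also recover the following result, due to Darji and Kato \cite{dk} for trees and to Kato \cite{kato2} for all graphs.

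\begin{repeatmono}
Let $G$ be a finite graph and $X$ a $G$-like continuum. If some monotone map $f:X\to X$ has positive topological entropy, then $X$ contains an indecomposable continuum.
\end{repeatmono}

The idea is to measure how much entropy is left when an observer is told, at each time, a member of a family $\cK$ of subcontinua which contains the current point of the orbit. There is a minimal closed hereditary family for which no entropy is lost (Lemma~\ref{minimal}). If $X$ contains no indecomposable continuum, then the members of this family can be split in two so as to produce a strictly smaller family (Lemma~\ref{split}). Telling the observer which half is visited at each of $n$ times would seem to multiply the number of cases by $2^n$. In a $G$-like continuum the factor is only $O(n)$ (Lemma~\ref{count}). So no entropy is lost, contrary to minimality.

Several ingredients have earlier sources. The quantity attached to $\cK$ is Misiurewicz's conditional entropy of one cover given another \cite{mis}, with an infinite family of continua as the second cover. Lemma~\ref{count} extends the familiar count which shows that homeomorphisms of graphs have zero entropy; compare Seidler's theorem on regular curves \cite{seidler}. Writing the set of decomposable continua as a countable union of closed sets is a classical device; see \cite{bing}. To our knowledge, the combination of these ingredients through a minimal family is new.

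\section{Definitions and Notation}
All maps are continuous. A \emph{continuum} is a nonempty compact connected metric space. It is \emph{nondegenerate} if it is not a single point, and \emph{indecomposable} if it is nondegenerate and is not a union of two proper subcontinua. A map $f:X\to X$ of a continuum is \emph{monotone} if the preimage of each subcontinuum is a continuum or is empty. Homeomorphisms are monotone, and so are iterates of monotone maps.

A \emph{finite graph} is a continuum which is the union of finitely many arcs, its \emph{edges}, any two of which meet only in common endpoints. A surjective map $g:X\to G$ is an \emph{$\eps$-mapping} if its fibers have diameter less than $\eps$. The continuum $X$ is \emph{$G$-like} if such a mapping exists for each $\eps>0$.

We write $C(X)$ for the set of subcontinua of a continuum $X$, with the Hausdorff metric $d_H$. The following is standard; see \cite[Chapter IV]{nadler}.

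\begin{fact}\label{hyper}
The space $C(X)$ is compact. If $A_j\to A$ and $B_j\to B$ in $C(X)$, then $d_H(A_j\cup B_j,A\cup B)\to0$. If moreover $A_j\subseteq B_j$ for all $j$, then $A\subseteq B$.
\end{fact}

A family $\cK\subseteq C(X)$ is \emph{hereditary} if all subcontinua of members of $\cK$ belong to $\cK$. If $\cK$ is closed, then each of its members lies in a member which is maximal under inclusion. This follows from Zorn's lemma, since the closure of the union of a nested subfamily is a limit of members of that subfamily.

Let $f:X\to X$ be a map and $\cU$ an open cover of $X$. We denote by $\cU_n$ the open cover formed by the sets $\bigcap_{i=0}^{n-1}f^{-i}(U_i)$ with $U_i\in\cU$. For $E\subseteq X$, let $N(\cU_n,E)$ be the least number of members of $\cU_n$ needed to cover $E$. Put
\[
h_{top}(\cU,f)=\lim_{n\to\infty}\frac1n\ln N(\cU_n,X).
\]
The \emph{topological entropy} $h_{top}(f)$ is the supremum of these numbers over all $\cU$.

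Finally, $\varprojlim(X,f)=\{(x_i)\in X^{\N}: f(x_{i+1})=x_i \text{ for all } i\}$. This is a continuum, which we give the metric $\sum_{i\ge1}2^{-i}d(x_i,y_i)$. The next fact is well known, and we include its proof for completeness.

\begin{fact}\label{shift}
Let $X$ be $G$-like and $f:X\to X$ a surjective map. Then $\varprojlim(X,f)$ is $G$-like, and $\sigma(x_1,x_2,\ldots)=(f(x_1),x_1,x_2,\ldots)$ is a homeomorphism of it with $h_{top}(\sigma)\ge h_{top}(f)$.
\end{fact}
\begin{proof}
The coordinate projections $\pi_n$ are onto $X$ because $f$ is. Given $\eps>0$, take $n$ with $2^{-n}\diam X<\eps/2$. Then take $\delta>0$ such that $d(x,y)<\delta$ implies $d(f^i(x),f^i(y))<\eps/2$ for $0\le i<n$. If $g:X\to G$ is a $\delta$-mapping, then $g\circ\pi_n$ is an $\eps$-mapping. The inverse of $\sigma$ is the map deleting the first coordinate. As $\pi_1\circ\sigma=f\circ\pi_1$ and $\pi_1$ is onto, $h_{top}(\pi_1^{-1}(\cU),\sigma)=h_{top}(\cU,f)$ for each open cover $\cU$ of $X$.
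\end{proof}

\section{Families of Subcontinua}
The two lemmas of this section hold for an arbitrary continuum $X$. For the first, fix a map $f:X\to X$ and an open cover $\cU$, and put $\lambda=\exp h_{top}(\cU,f)$.

An \emph{$n$-cell} of a nonempty family $\cK\subseteq C(X)$ is a set of the form
\[
[K_0,\ldots,K_{n-1}]=\bigcap_{i=0}^{n-1}f^{-i}(K_i),\qquad K_0,\ldots,K_{n-1}\in\cK.
\]
Cells may be empty or disconnected. Let $a_n(\cK)$ be the maximum of $N(\cU_n,E)$ over all $n$-cells $E$ of $\cK$.

Each $(n+m)$-cell has the form $E\cap f^{-n}(F)$, where $E$ is an $n$-cell and $F$ is an $m$-cell. Also, $U\cap f^{-n}(V)\in\cU_{n+m}$ whenever $U\in\cU_n$ and $V\in\cU_m$. Hence $a_{n+m}(\cK)\le a_n(\cK)a_m(\cK)$, and Fekete's lemma allows us to define
\[
\gamma(\cK)=\lim_{n\to\infty}a_n(\cK)^{1/n}=\inf_{n\ge1}a_n(\cK)^{1/n}.
\]
We call $\cK$ \emph{full} if it is nonempty, closed and hereditary, and $\gamma(\cK)\ge\lambda$. As $\gamma$ is an infimum, the last condition says that $a_n(\cK)\ge\lambda^n$ for every $n$.

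\begin{lem}\label{minimal}
There is a full family which is minimal under inclusion.
\end{lem}
\begin{proof}
The family $C(X)$ is full, since $X$ is one of its $n$-cells for each $n$. By Zorn's lemma, it is enough to show that the intersection $\cK$ of a nested collection $\{\cK_\alpha\}$ of full families is full. Clearly $\cK$ is closed and hereditary. Fix $n$ and let
\[
\cS=\bigl\{(K_0,\ldots,K_{n-1})\in C(X)^n: N(\cU_n,[K_0,\ldots,K_{n-1}])\ge\lambda^n\bigr\}.
\]

The set $\cS$ is closed. Indeed, let $(K_0^j,\ldots,K_{n-1}^j)\in\cS$ converge to $(K_0,\ldots,K_{n-1})$, and let $W$ be a union of fewer than $\lambda^n$ members of $\cU_n$. For each $j$ there is a point $x_j\in[K_0^j,\ldots,K_{n-1}^j]\setminus W$. As $W$ is open and $f$ is continuous, the limit of a convergent subsequence of $(x_j)$ lies in $[K_0,\ldots,K_{n-1}]\setminus W$. So no such $W$ covers the limit cell.

The sets $\cS\cap(\cK_\alpha)^n$ are therefore compact, and they are nonempty and nested. Hence their intersection $\cS\cap\cK^n$ is nonempty. Thus $\cK\ne\emptyset$ and $a_n(\cK)\ge\lambda^n$.
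\end{proof}

The second lemma involves no dynamics.

\begin{lem}\label{split}
Suppose that $X$ contains no indecomposable continuum. Let $\cK\subseteq C(X)$ be a closed hereditary family with a nondegenerate member. Then there is a closed hereditary family $\cK'\subsetneq\cK$ such that each $K\in\cK$ satisfies $K\subseteq A\cup B$ for some $A,B\in\cK'$.
\end{lem}
\begin{proof}
For $m\ge1$, let $\cD_m$ be the set of those $L\in C(X)$ which can be written as
\[
L=A\cup B,\qquad A,B\in C(X),\quad d_H(A,L)\ge\tfrac1m,\quad d_H(B,L)\ge\tfrac1m.
\]
Each $\cD_m$ is closed by Fact~\ref{hyper}. By hypothesis, each nondegenerate subcontinuum of $X$ belongs to some $\cD_m$.

Let $\cM\subseteq\cK$ be the closure of the set of maximal members of $\cK$. The nondegenerate members of $\cM$ form a nonempty open subset of the compact space $\cM$. By Baire's theorem, some $\cD_m$ contains a nonempty open subset of $\cM$. This open subset contains a maximal member $M$ of $\cK$. So there is $r$ with $0<r\le\frac1{2m}$ such that every $L\in\cM$ with $d_H(L,M)<r$ belongs to $\cD_m$. Put
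\[
\cF=\{L\in\cK: d_H(L,M)\ge r\},
\]
and let $\cK'$ consist of all subcontinua of members of $\cF$. Then $\cK'$ is hereditary, is contained in $\cK$, and is closed by Fact~\ref{hyper}. Since $M$ is maximal in $\cK$ and $M\notin\cF$, we have $M\notin\cK'$.

Now let $K\in\cK$, and let $L$ be a maximal member of $\cK$ containing $K$. If $L\in\cF$, take $A=B=L$. Otherwise $d_H(L,M)<r$, so $L\in\cD_m$. Write $L=A\cup B$ as in the definition of $\cD_m$. Then $A,B\in\cK$ because $\cK$ is hereditary, and both are at distance at least $\frac1m-r\ge r$ from $M$. Hence $A,B\in\cF\subseteq\cK'$.
\end{proof}

\section{Graph-like Continua}
Given subsets $C_0,\ldots,C_{n-1}$ of a space, we call $\{i:x\in C_i\}$ the \emph{pattern} of the point $x$. Up to $2^n$ patterns can occur in general. The following lemma is the only place where the structure of a graph is used.

\begin{lem}\label{count}
Let $G$ be a graph with $q$ edges, let $X$ be $G$-like, and let $n\ge1$. If each of $C_0,\ldots,C_{n-1}$ is a subcontinuum of $X$ or is empty, then the points of $X$ have at most $9qn$ distinct patterns.
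\end{lem}
\begin{proof}
First let $X=G$. A subcontinuum of $G$ meets an edge $J$ in a union of at most two closed intervals, possibly degenerate. Indeed, either it lies in $J$, or each component of its intersection with $J$ contains an endpoint of $J$. Thus the sets $C_i\cap J$ are made of intervals with at most $4n$ endpoints in all. These points divide $J$ into at most $4n$ singletons and $4n+1$ intervals, on each of which the pattern is constant. So $G$ has at most $q(8n+1)\le9qn$ patterns.

In general, choose a finite set $S\subseteq X$ with exactly one point of each pattern that occurs. Take $\eps>0$ smaller than the finitely many positive distances $d(x,C_i)$, where $x\in S\setminus C_i$ and $C_i\neq\emptyset$. Let $g:X\to G$ be an $\eps$-mapping. For $x\in S$ and all $i$, we then have
\[
x\in C_i\iff g(x)\in g(C_i).
\]
So the points $g(x)$, $x\in S$, have distinct patterns with respect to the sets $g(C_i)$. Each of these sets is a subcontinuum of $G$ or is empty. By the first case, $|S|\le9qn$.
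\end{proof}

\begin{thm}\label{thm:mono}
Let $G$ be a finite graph and $X$ a $G$-like continuum. If some monotone map $f:X\to X$ has positive topological entropy, then $X$ contains an indecomposable continuum.
\end{thm}
\begin{proof}
Choose an open cover $\cU$ with $\lambda=\exp h_{top}(\cU,f)>1$, and let $\cK$ be a minimal full family, as given by Lemma~\ref{minimal}. As $a_1(\cK)\ge\lambda>1$, some member of $\cK$ is nondegenerate. Suppose that $X$ contains no indecomposable continuum, and let $\cK'\subsetneq\cK$ be given by Lemma~\ref{split}.

Consider an $n$-cell $E=[K_0,\ldots,K_{n-1}]$ of $\cK$. Choose $A_i,B_i\in\cK'$ with $K_i\subseteq A_i\cup B_i$. Since $f$ is monotone, Lemma~\ref{count} applies to the sets $C_i=f^{-i}(A_i)$. The points of $E$ with a given pattern $P$ all lie in the $n$-cell $[L_0,\ldots,L_{n-1}]$ of $\cK'$, where $L_i=A_i$ for $i\in P$ and $L_i=B_i$ for $i\notin P$. Thus $E$ is covered by at most $9qn$ $n$-cells of $\cK'$, where $q$ is the number of edges of $G$. It follows that
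\[
a_n(\cK)\le 9qn\cdot a_n(\cK')\qquad\text{for all } n\ge1.
\]
Taking $n$th roots and letting $n\to\infty$ gives $\gamma(\cK')\ge\gamma(\cK)\ge\lambda$. So $\cK'$ is full, contradicting the minimality of $\cK$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite graph, $X$ a $G$-like continuum and $f:X\to X$ a continuous surjection with positive topological entropy. Then $\varprojlim(X,f)$ contains an indecomposable continuum. If $f$ is a homeomorphism, then $X$ contains an indecomposable continuum.
\end{thm}
\begin{proof}
By Fact~\ref{shift}, Theorem~\ref{thm:mono} applies to the homeomorphism $\sigma$ of $\varprojlim(X,f)$. If $f$ is a homeomorphism, it also applies to $f$ itself.
\end{proof}

Following Blanchard \cite{blanchard}, a map has \emph{uniform positive entropy} (u.p.e.) if every cover by two non-dense open sets has positive entropy. The next result was proved for homeomorphisms in \cite{dk}. It follows from Lemma~\ref{count} alone.

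\begin{cor}
Let $G$ be a finite graph and $X$ a $G$-like continuum. If some monotone map $f:X\to X$ has u.p.e., then $X$ is indecomposable.
\end{cor}
\begin{proof}
As $X$ maps onto $G$, it is nondegenerate. Suppose that $X=A\cup B$ for proper subcontinua $A$ and $B$. Choose non-dense open sets $U\supseteq A$ and $V\supseteq B$, and let $\cU=\{U,V\}$. The points having a given pattern with respect to the sets $f^{-i}(A)$, $0\le i<n$, all lie in one member of $\cU_n$. Hence $N(\cU_n,X)\le9qn$ and $h_{top}(\cU,f)=0$, a contradiction.
\end{proof}

\section{Final Remarks}
The proof of Theorem~\ref{thm:mono} uses only that the largest number of patterns determined by $n$ subcontinua of $X$ grows subexponentially in $n$. The theorem therefore holds for every continuum with this property. Some such restriction is needed. The cone over $\{0,1\}^{\mathbb Z}$ contains no indecomposable continuum, although the shift induces on it a homeomorphism with positive entropy. In this space the cones over the sets $\{x:x_i=1\}$, $0\le i<n$, determine all $2^n$ patterns.

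Our argument proves existence only. The longer arguments of \cite{dk} and \cite{kato1} also relate the position of an indecomposable continuum to the IE-tuples of the map, and we have not attempted to recover that additional information.

\end{document}
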